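\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{{\bf VACUA OF GAUGE THEORIES ON TORI
\\ FROM TEN- AND ELEVEN-DIMENSIONAL
\\ SUPERGRAVITY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the vacuum of a large-$N$ gauge theory on a rectangular torus is dual to
a smooth static solution of ten- or eleven-dimensional supergravity, then
that solution is translation invariant, and only a shortest circle shrinks
in it. For $AdS_5\times S^5$ and $AdS_7\times S^4$ it must be the AdS soliton
times a round sphere. No spatial symmetry, bulk topology, or truncation of
the bosonic fields is assumed. Page's vacuum stress tensor and phase
transition therefore follow without the Horowitz-Myers conjecture.
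The existence of a classical ground state is assumed rather than proved.
\end{abstract}
\newpage

Page \cite{P} has shown that a strongly coupled large-$N$ gauge theory on a
$p$-torus has a vacuum energy density fixed by the shortest period alone, so
that there is a phase transition when the two shortest periods cross.
Besides the AdS/CFT correspondence, he assumed a refinement of the conjecture
of Horowitz and Myers \cite{HM} that the AdS soliton has least energy.
Brendle and Hung \cite{BH1,BH2} have since proved the time-symmetric
conjecture, with rigidity, for pure gravity with $2\le p\le 6$, provided that
the projection of the boundary onto $p-1$ of its circles extends over the
bulk. However, the gauge theory is dual to supergravity in ten or eleven
dimensions, whose Kaluza-Klein modes include scalars of negative mass squared.
Their energy density can be negative, so those theorems do not apply.
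Indeed, Buchel \cite{Bu} has found a model in which scalar hair lowers the
free energy of the black brane, and hence, by analytic continuation, the
energy of the soliton. What the gauge theory requires is the ten-dimensional
statement, Conjecture 1 of \cite{HM}, which to my knowledge remains open.

Here I show that Page's conclusion can be reached without that conjecture.
If the vacuum has a smooth static dual at all, then the dual minimizes the
energy, and this is enough to identify it in the full supergravity theory,
whatever its topology.

Horowitz and Myers themselves expected that a minimizer would be translation
invariant and would then be fixed by a black hole uniqueness theorem, but
they proved neither step. For the first step I adapt the reflection argument
of Lopes \cite{Lo,Ma}, a form of which was applied to gravitational actions
in \cite{CMW}. I combine it with variations of the energy in the manner of
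\cite{Co,Wo}, and with minimal hypersurfaces reaching infinity, as in
\cite{BH2}. An interchange of two circles then determines which circle
shrinks. The last step uses a sigma-model reduction of the kind found in
\cite{BMG}.

Let $(p,q)=(3,5)$ for type IIB supergravity, and $(p,q)=(5,4)$ or $(2,7)$ for
eleven-dimensional supergravity. Let $Y$ be a compact Einstein $q$-manifold
with $\Ric=(q-1)g_Y$. I set the AdS radius and $16\pi G$ to unity and write
\be
n=p+1,\qquad m=p+q+1,\qquad b={q-1\over n},\qquad
a={4(m-1)\over m-2},\qquad \delta={n\over2}+{1\over4}.
\label{1}
\ee
The boundary coordinates $x^i$ have periods $L_i$, with fermions antiperiodic
around each circle. The soliton in which the $k$th circle shrinks is
\be
ds^2=r^2\Big[-dt^2+\sum_{i\ne k}(dx^i)^2+f\,(dx^k)^2\Big]
+{dr^2\over r^2f}+b^2g_Y,\qquad f=1-\Big({4\pi\over nL_kr}\Big)^n.
\label{2}
\ee
Its energy density is $-C_p/L_k^n$, with $C_p=(4\pi/n)^nb^q\,{\rm Vol}(Y)$.

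Time-symmetric initial data consist of a metric $g$ on a spin $m$-manifold
$M$, the scalars, and the pullbacks $F_j$ to $M$ of all the field strengths
and their duals, where $j$ denotes the degree. The Bianchi identities, the
Gauss laws, and the vanishing of the momentum density involve only exterior
derivatives, wedge products, and interior products of the $F_j$. These
constraints are therefore independent of $g$, and they are preserved when the
fields are pulled back by any smooth map. The remaining constraint I take to be
\be
S\equiv R-\rho\ge0,\qquad \rho=\sum_j\rho_j,
\label{3}
\ee
where $\rho_j$ is the usual positive multiple of $|F_j|^2$. Allowing $S>0$
is only a convenience, since solving the Lichnerowicz equation removes the
excess without raising the energy. To include black holes, $M$ may have a
compact trapped inner boundary. For type IIB I also admit smeared D3-branes
parallel to the torus, which will be used once below.

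To state the boundary conditions, put $y=b\,r^{1/b}$ and recall the extremal
brane data
\be
g_h=h^{-2/n}\sum_i(dx^i)^2+h^{2/(q-1)}(dy^2+y^2g_Y),\qquad
h=r^{-n}(1+\alpha\,r^{-n/2}).
\label{4}
\ee
Their $q$-form flux is $F=-{*dh}/n$, with the dual taken on the cone over $Y$.
Here $\alpha$ lies in the finite-dimensional space of functions on $Y$ that
make $h$ harmonic on the cone. For $\alpha=0$ one gets the slice $g_0$ of
$AdS\times Y$, with $|F|=1$. I let $\alpha$ be a Lipschitz function of the
$x^i$. I require that $M$ have one end, and that on each unit ball in the end
the data differ by $O(r^{-\delta})$ from (\ref{4}), with the $x^i$ in
$\alpha$ frozen at the center. Such estimates refer to orthonormal frames and
include derivatives, and $r$ is extended inward as a positive function.

These conditions are weaker than those of \cite{HM}. For $S^5$ and $S^4$ they
admit every normalizable mode, with $\alpha$ describing the operators of
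dimension two in the first case. Modes of dimension below $n/2$, which occur
for $S^7$, are not admitted.

With $e=g-g_0$, the energy is
\be
\begin{split}
E&=\lim_{r\to\infty}{\cal E}(r)+\int Q(\alpha)\,d^px,\\
{\cal E}(r)&=r^n\int_{T^p\times Y}
\left(p\,e_{\hat r\hat r}+\tr_Ye-r\partial_r\tr_{T^p\times Y}e\right).
\end{split}
\label{5}
\ee
Here ${\cal E}$ is the standard surface integral, with the measure of
$\sum(dx^i)^2+b^2g_Y$. The quadratic form $Q$ is fixed by giving (\ref{4})
zero energy. As usual, $E$ is independent of the choice of admissible
coordinates.

The radial derivative of ${\cal E}$ is an integral of the linearized
constraint, and so of $S$ and of terms at least quadratic in the perturbation.
The terms quadratic in $\alpha$ alone integrate to zero, because ${\cal E}$
converges for (\ref{4}). Hence if $S=O(r^{-2\delta})$, the limit in (\ref{5})
is approached with an error $O(r^{-1/4})$. The constant depends only on the
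bounds for $\alpha$ and $S$, on $C^1$ bounds for the remainder, and on local
$L^1$ bounds for its second derivatives.

By a {\it ground state} I mean a smooth static solution $-V^2dt^2+g$ of the
supergravity equations, with $V>0$, with $V/r\to1$, and with $M$ connected and
without boundary, whose energy $E_0$ is no greater than that of any of the
above data with the same periods. The result is the following.

{\it In any ground state the metric has the form
\be
ds^2=V^2\Big[-dt^2+\sum_{i\ne k}(dx^i)^2\Big]+\phi^2(dx^k)^2+g_B,
\qquad L_k=\min_iL_i.
\label{6}
\ee
The functions $V$ and $\phi$ and all the matter fields are pulled back from a
$(q+1)$-manifold $B$, on whose boundary $\phi=0$. The energy is
\be
E_0=-C\,{L_1\cdots L_p\over L_k^n},
\label{7}
\ee
with the same constant $C\ge C_p$ for all rectangular tori that have a ground
state. If $Y$ is $S^5$ or $S^4$, the ground state is (\ref{2}), and $C=C_p$.}

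The proof will repeatedly use the static Einstein equations,
\be
\Ric={\nabla^2V\over V}+\Theta-Ug,\qquad \Delta V=UV,\qquad
U=\sum_j{j-1\over m-1}\,\rho_j.
\label{8}
\ee
Here $\Theta(X,X)\ge0$ is obtained from $\rho$ by replacing each $F_j$ with
$\iota_XF_j$. Let $P=-\Delta+U$. Since $U\ge0$ and
$Pr^{-s}\approx(n-s)(1+s)r^{-s}$ at large $r$, the maximum principle shows
that $P$ is invertible on functions that are $O(r^{-s})$, for $0<s<n$. In
particular, $V=h^{-1/n}(1+O(r^{-\delta}))$.

Multiply the metric by $u^{4/(m-2)}$, with $u=1+v\ge1/2$ and
$v=O(r^{-\delta})$, and keep the forms fixed. Up to positive factors, $S$ and
the mean curvature $H$ of a hypersurface with normal $\nu$ become
\be
Su+aPv+O(Uv^2),\qquad Hu+{a\over2}\,\partial_\nu v.
\label{9}
\ee
By (\ref{5}) the energy changes by
\be
a\oint_\infty(v\,\partial_\nu V-V\partial_\nu v)=a\int_MV\,Pv.
\label{10}
\ee

I shall also need to double data across a boundary. Let $\Omega$ be a domain
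whose end is the slab $0\le x^1\le L_1/2$, with $\partial_1$ normal to its
faces. Suppose that $0\le S=O(r^{-2\delta})$, and that $\partial\Omega$ is
smooth, with outward mean curvature $H\ge0$ that vanishes outside a compact
set. The double of $\Omega$ has the original periods and spin structure at
infinity, but its metric is only Lipschitz. I claim that nevertheless
\be
E(\hbox{double of }\Omega)\ge E_0.
\label{11}
\ee

To see this, mollify the metric across the seam on a scale $\epsilon$,
following Miao \cite{Mi}. Pull the matter fields back by a smoothing of the
folding map, which preserves their constraints. In the end, perform both
operations along $x^1$, so that they do not affect (\ref{4}). The seam
contributes a nonnegative multiple of $H$ to the scalar curvature. Thus the
new $S$ is the sum of a nonnegative function, which is $O(r^{-2\delta})$ far
out, and an error $S_\epsilon$. Here $r^\delta S_\epsilon$ is bounded, and it
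tends to zero with $\epsilon$ in every $L^s$, $s<\infty$, uniformly on unit
balls. Now solve
\be
(aP+S_\epsilon)v=-S_\epsilon+\eta\,r^{-2\delta}.
\label{12}
\ee
For small $\eta>0$ and much smaller $\epsilon$, Eq.~(\ref{9}) gives smooth
data with $S\ge0$, whose energy is at least $E_0$. As $\epsilon$ and $\eta$
tend to zero, so does $r^\delta v$ in $C^1$. The uniform convergence in
(\ref{5}) then gives (\ref{11}).

One more elementary fact will be useful. If $f_1>0$ and
$f_1\nabla^2f_2=f_2\nabla^2f_1$, then along any geodesic
\be
\left(f_1^2\,(f_2/f_1)'\right)'=0,
\label{13}
\ee
so the ratio $f_2/f_1$ is monotonic. A geodesic launched from a large radius
$r_*$ along a torus direction has $r\approx r_*\cosh s$, because the deviation
from $g_0$ is integrable along it. It reaches infinity in both directions,
while the $x^i$ change by $O(1/r_*)$. Hence a ratio that has a constant limit
at infinity equals that limit far out, and then throughout the connected
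domain by (\ref{13}).

Now let $(M,g)$ be a ground state. For each $c$ I shall cut it along an
area-minimizing hypersurface asymptotic to the two planes $x^1=c$ and
$x^1=c+L_1/2$. First minimize the perimeter among sets that agree with the
slab between these planes for $r>\bar r$. The minimizer is controlled by the
following barriers. With $z=1/r$, consider the surfaces $|x^1-c|=\Phi(z)$,
where
\be
\Phi(0)=0,\qquad \Phi'=\tan\theta,\qquad \sin\theta=(z/\zeta)^\delta.
\label{14}
\ee
Join them along the horosphere $z=\zeta$ to the corresponding surfaces at the
other plane. In $g_0$, with the normal pointing away from the planes and
toward infinity, the mean curvature is $(p-\delta)\sin\theta$ on the sides and
$p$ on the horosphere. The planes are totally geodesic in (\ref{4}), so the
correction in $g$ is $O(z^{n/2}\sin\theta+z^\delta)$. The mean curvature is
therefore positive for all $\zeta$ up to a fixed $\zeta_0$.

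Increasing $\zeta$ from $1/\bar r$ to $\zeta_0$, the maximum principle confines
the boundary of the minimizer to a proper distance $O(r^{-\delta})$ from the
planes, uniformly in $c$ and $\bar r$. As $\bar r\to\infty$, a subsequence
converges to a locally minimizing set $\Omega$. By De Giorgi's regularity
theorem \cite{Gi}, beyond a fixed radius its boundary consists of two smooth
graphs, or sheets, with normal displacement $O(r^{-\delta})$.

A coordinate change of that size straightens the sheets and makes
$\partial_1$ normal to them. Since (\ref{5}) is an integral over the torus,
the doubles of $\Omega$ and of its complement then have energies obeying
\be
E_++E_-=2E_0.
\label{15}
\ee

In nine or ten dimensions $\partial\Omega$ may be singular in the interior,
so (\ref{11}) does not yet apply. Fix a large $r_1$, and minimize
${\rm Area}-{\rm Vol}/j$ among sets that agree with $\Omega$ for $r>3r_1$.
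Any limit as $j\to\infty$ is again locally minimizing. By the barriers and
unique continuation it has the same sheets as $\Omega$, so the convergence is
smooth for $r_1/8<r<3r_1$.

These sets have mean curvature $1/j>0$. Gromov \cite{Gr} has shown that such a
bubble can be approximated from inside by smooth strictly mean-convex domains,
by smoothing its equidistant hypersurfaces (see also \cite{BZ}). The change is
smoothly small where the boundary is already regular. Interpolating to
$\partial\Omega$ in $r_1<r<2r_1$, one gets smooth domains $\Omega_j$. They
equal $\Omega$ for $r\ge2r_1$, have $H>0$ for $r\le r_1$, and have $H\to0$ in
between.

Next vary the metric by $s\dot g$ and displace the sheets by $s\xi\nu$, where
$\dot g$ and $\xi$ have compact support in $r>2r_1$. Let $\dot S$ and $\dot H$
be the first variations, and solve on $\Omega_j$
\be
aPv_j=-\dot S+\eta\,Ur^{-2\delta},\qquad
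{a\over2}\,\partial_\nu v_j=-\dot H+\eta\chi.
\label{16}
\ee
Here $\chi\ge0$ has compact support in $r>r_1/2$, and it equals one on the
interpolation region and on the support of the variation. Also solve $PV_j=0$
with $\partial_\nu V_j=0$ and $V_j=V+O(r^{1-\delta})$, by correcting a cutoff
of $V$ supported in $r>r_1/2$.

Both solutions are bounded independently of $j$, however irregular $\Omega_j$
becomes inside. Indeed, choose $\omega$ small in $C^2$, with a fixed positive
outward derivative on the sheets. Then a multiple of
\be
\min\{(r_1/4)^{-\delta},\ r^{-\delta}(1+\omega)\},
\label{17}
\ee
continued inward as a constant, is a barrier for $v_j$. The same function with
$\delta-1$ in place of $\delta$ is a barrier for the correction to $V$. A
subsequence of the $V_j$ therefore converges in the end to some $V_\infty$.

For each $\eta>0$ there is now a small $s>0$ such that, for all large $j$, the
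conformal factor $1+sv_j$ makes $S\ge0$ and $H\ge0$ in (\ref{9}). Green's
identity and (\ref{11}) give
\be
E_++2s\,[-I+O(\eta)]\ge E_0,\qquad
I=\int_\Omega V_\infty\dot S+2\int_{\partial\Omega}V_\infty\dot H.
\label{18}
\ee
Taking the trivial variation shows that $E_+\ge E_0$, and likewise
$E_-\ge E_0$. By (\ref{15}) both are equalities. Applying (\ref{18}) to a
variation and to its negative then gives $I=0$.

For $\xi=0$, integration by parts gives
\be
\begin{split}
I={}&\int_\Omega\left\langle\nabla^2V_\infty-(\Delta V_\infty)g
-V_\infty(\Ric-\Theta),\,\dot g\right\rangle\\
&+\int_{\partial\Omega}\left\langle(\partial_\nu V_\infty)\,g|_{\partial\Omega}
-V_\infty{\rm II},\,\dot g\right\rangle,
\end{split}
\label{19}
\ee
where II is the second fundamental form. The vanishing of the first integrand,
together with (\ref{8}), implies $V\nabla^2V_\infty=V_\infty\nabla^2V$. Hence
$V_\infty=V$ by (\ref{13}). It follows that $\partial_\nu V=0$, and then that
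${\rm II}=0$.

For $\dot g=0$ one has $\dot H=-\Delta_{\partial\Omega}\xi-\Ric(\nu,\nu)\xi$,
so $I=0$ gives $\Delta_{\partial\Omega}V+V\Ric(\nu,\nu)=0$. By (\ref{8}) the
left side is $V\Theta(\nu,\nu)$. Thus on every sheet, for $r>2r_1$,
\be
{\rm II}=0,\qquad \partial_\nu V=0,\qquad \iota_\nu F_j=0.
\label{20}
\ee

I now show that these sheets are the orbits of one sheet under a symmetry. Let
$D$ be the difference in $x^1$ between sheets asymptotic to $c'$ and to $c$.
Subtracting their equations ${\rm II}=0$ gives
\be
\nabla^2(rD)=rD\,g_{\mathbb H}+O(r^{1-n/2})\,(|D|+|\nabla D|).
\label{21}
\ee
The derivatives here are those of a plane in $g_0$, and $g_{\mathbb H}$ is its
hyperbolic factor. Let $D_*$ be the supremum of $|D|+|\nabla D|$ over
$r\ge r_*$. Interpolation in (\ref{21}) bounds $D_*$ by a constant times the
supremum of $|D|$.

Along a semicircular geodesic, (\ref{21}) reads $(r^2D')'=O(r^{2-n/2})D_*$,
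and $D\to c'-c$ at both ends. Integrating gives
$|D-(c'-c)|=O(r_*^{-n/2})D_*$. For large $r$, therefore,
\be
D=(c'-c)\,[1+O(r^{-n/2})].
\label{22}
\ee
So there is just one sheet $\Sigma_c$ for each $c$, and the sheets form a
bi-Lipschitz foliation of a neighborhood of infinity.

By (\ref{20}) and the Bianchi identities, the orthogonal trajectories identify
the sheets isometrically and preserve $V$ and the matter fields. Locally,
then, $g=\phi_c^2dc^2+g_\Sigma$. For almost every $c$ the function $\phi_c$ is
smooth on the sheet, and $\phi_c/V\to1$ by (\ref{22}). Differentiating
${\rm II}=0$ and using the Gauss equation gives
\be
\nabla^2_\Sigma\phi_c=\phi_c\,(\Ric_\Sigma-\Ric|_\Sigma).
\label{23}
\ee
By (\ref{8}) the tensor on the right does not depend on $c$. By (\ref{13}),
neither does $\phi_c$. Hence $K_1=\partial_c$ is a hypersurface-orthogonal
Killing field that preserves $V$ and has $\iota_{K_1}F_j=0$.

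The same construction gives a Killing field $K_i$, of norm $\phi_i$, for each
direction. On a sheet orthogonal to $K_j$, the normal component of $K_i$
solves (\ref{23}). For $i\ne j$ it is $o(\phi_j)$, so it vanishes. The $K_i$
are thus mutually orthogonal, and they commute, since each preserves the
sheets of the others.

The flow of $K_i$ for a time $L_i$ preserves all the sheets, and it moves
points by a distance that tends to zero at infinity. On an intersection of $p$
sheets it commutes with the normal flow between the level sets of $V$. That
flow is uniformly bi-Lipschitz, because those level sets have
${\rm II}=O(r^{-n/2})$. The displacement must therefore vanish, so $K_i$ has
period $L_i$.

To extend the symmetry inward one needs topological censorship \cite{GSWW},
which says here that the fundamental group of the end maps onto $\pi_1(M)$.
If it did not, some cover would contain a compact lift of a surface of large
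$r$, together with other lifts. A shortest path in $V^{-2}g$ from the first
lift to the others is the projection of a null geodesic. The wavefront along
it starts with negative expansion, which remains negative because
$\Theta\ge0$. It ends by touching from inside a surface of positive expansion,
which is impossible.

A static solution is analytic, since it solves an elliptic system in harmonic
and Lorenz gauges. By Nomizu's theorem \cite{No}, a local Killing field of a
simply connected analytic manifold extends globally. Thus the $K_i$ extend to
the universal cover, and by the last paragraph they descend to $M$. All the
identities above continue to hold by analyticity.

The zero set $X_i$ of $K_i$ is empty or of codimension two, because $K_i$ is
hypersurface orthogonal. Around $X_i$ the flow turns through $2\pi$ in a time
$L_i$, since the action is free at infinity. The closed form
$K_i^\flat/\phi_i^2$ therefore has periods in $L_i\mathbb Z$, both on loops in
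the end and on small loops around $X_i$. These generate $H_1(M\setminus X_i)$,
so the form defines a global coordinate $x^i$ off $X_i$. Away from the axes we
now have $g=\sum\phi_i^2(dx^i)^2+g_B$, and (\ref{8}) gives
\be
\dv\left(V\nabla\ln(\phi_i/V)\right)=0.
\label{24}
\ee
Comparison with $r^{-\delta}$ shows that $\ln(\phi_i/V)=O(r^{-\delta})$.

It might still happen that different circles shrink at different places, for
example over different parts of $Y$. To exclude this, take any two directions,
labeled so that $L_1\le L_2$, and put
\be
w=\ln{L_2\phi_2\over L_1\phi_1}.
\label{25}
\ee
I claim that $w$ cannot change sign. If it does, Hopf's lemma and (\ref{24})
give a point off $X_1\cup X_2$ at which $w=0$ and $\nabla w\ne0$. The idea is
to interchange the two circles wherever $w<0$, and to gain energy by rounding
the resulting crease.

Let $J(s)$ be a smooth even convex function equal to $|s|$ for $|s|\ge1$, and
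let $\zeta=\epsilon r^{-\delta}$. Keeping $\phi_1\phi_2$ and all other fields
fixed, replace $w$ by $\tilde w=\zeta J(w/\zeta)$. Near $X_1\setminus X_2$
nothing changes. Near $X_2\setminus X_1$ the new metric is the old one with
$x^1/L_1$ and $x^2/L_2$ interchanged. So the new data extend smoothly, with
antiperiodic spin structure, except at $X_1\cap X_2$. That set has codimension
four, since $K_1$ and $K_2$ rotate orthogonal planes there.

The boundary conditions are preserved. So is the energy, since the change in
the metric is traceless to leading order. The Laplacian of invariant functions
and the mean curvature of invariant hypersurfaces are also unchanged. At fixed
$\phi_1\phi_2$, the scalar curvature contains $w$ only through
$-|\nabla w|^2/2$. Convexity gives $0\le J-sJ'\le1-|J'|$, so the new data have
\be
S={1\over2}\left(|\nabla w|^2-|\nabla\tilde w|^2\right)
\ge{1\over2}\,(1-|J'|)\left(|\nabla w|^2-|\nabla\zeta|^2\right).
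\label{26}
\ee
Thus $S\ge2\chi_\epsilon-O(\epsilon^2r^{-2\delta})$, where
$\chi_\epsilon\ge0$ is an invariant bump of fixed height, supported in a layer
of thickness of order $\epsilon$ near the orbit of the chosen point.

The solution of $aPv_0=\chi_\epsilon$ is bounded by a constant times
$\epsilon r^{-\delta}$, because the potential of a surface layer is bounded.
Let $\sigma$ be the distance to $X_1\cap X_2$, with the terms containing it
omitted if that set is empty. In codimension four,
$-\Delta\sigma^{-3/2}\approx{3\over4}\sigma^{-7/2}$. Adding a large multiple
of $P^{-1}r^{-2\delta}$ to a cutoff of $\sigma^{-3/2}$ therefore gives an
invariant $v_1>0$, with $Pv_1$ bounded below by a positive multiple of
$r^{-2\delta}+v_1^2$. For small $\epsilon$ the conformal factor
\be
u=1-v_0+\epsilon^{3/2}v_1
\label{27}
\ee
then makes $S\ge0$.

On a sufficiently thin tube around $X_1\cap X_2$, the mean curvature in
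(\ref{9}) has the sign of $3-3a/4<0$. The tube is trapped and can be taken as
an inner boundary. By (\ref{10}) the energy has changed by
$-\int V\chi_\epsilon+O(\epsilon^{3/2})$, which is negative. This contradicts
minimality and proves the claim.

It follows that if $X_k$ is not empty, then $L_k\phi_k\le L_i\phi_i$
everywhere for every $i$. Hence $L_k$ is a shortest period. Also
$X_i\subset X_k$, which by the codimensions forces $X_i$ to be empty for
$i\ne k$. For each circle that does not shrink, (\ref{24}) and the maximum
principle give $\phi_i=V$.

The period of such a circle can be changed freely, and the rescaling
$(x^i,r)\to(x^i/\lambda,\lambda r)$ multiplies the energy density by
$\lambda^n$. Comparison with (\ref{2}) shows that $E_0<0$. If no circle
shrank, these two operations would lower the energy at fixed periods. So
exactly one circle shrinks, and (\ref{6}) holds. The same operations carry a
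ground state on one torus to admissible data on any other, with the same value
of $C$. Comparing two ground states in both directions gives (\ref{7}).

It remains to identify the solution when $Y$ is $S^5$ or $S^4$. Put
$Z=V^p\phi$. Consider a variation of the matter fields that keeps them pulled
back from $B$ and preserves the Bianchi identities. The Gauss and momentum
constraints then hold automatically, since they are forms of degree greater
than $\dim B$. If $\dot\rho=O(r^{-2\delta})$, solving
$aPv=\dot\rho+\eta r^{-2\delta}$ and using (\ref{9}) and (\ref{10}) gives
\be
\int_BZ\dot\rho\ge0.
\label{28}
\ee

The flux contributes $\gamma|F|^2$ to $\rho$, with $\gamma=n(p+q)/(q-1)$. One
may add to $F$ a closed form of either sign, dual to any loop in $B$ or to any
arc with ends on $\partial B$. By (\ref{28}), the integral of $Z\,{*_BF}$ along
every such curve vanishes. Hence
\be
nZ\,{*_BF}=dA,\qquad A|_{\partial B}=0,
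\label{29}
\ee
where I orient $B$ so that $A/Z\to1$. Near $\partial B$ one has $A=O(Z^2)$.

For $S^4$ there is no other matter field, since a seven-form vanishes on $B$.
For $S^5$ there remain the axion, the dilaton, and the three-forms. These obey
$4\,dF=H_3\wedge\tilde F_3$, and so $\rho_3\ge4|dF|$. Add a compactly
supported $\dot F$ whose source $d\dot F$ is a bump of either sign, with the
flux ending on $\partial B$. The source consists of D3-branes or antibranes,
which add $4|d\dot F|$ to $\rho$. Then (\ref{28}) reads
$\int(Z|d\dot F|-A\,d\dot F)\ge0$, so $|A|\le Z$.

Next multiply both three-forms by $\sqrt{1-s}$ and add $s\dot F$ to $F$, where
$d\dot F=-dF$. Integrating inward from infinity, one can take
$\dot F=O(r^{-2\delta})$. Now (\ref{28}) gives
\be
0\ge\int_B(Z\rho_3-4A\,dF)\ge\int_B(Z-|A|)\,\rho_3.
\label{30}
\ee
Thus the three-forms vanish near $\partial B$, and by analyticity everywhere.
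The axion and dilaton must then be constant, for otherwise replacing them with
constants would lower $\rho$, contrary to (\ref{28}).

Only the metric and $F$ are left. Put $\psi=\ln(\phi/V)$ and
$\hat g=Z^{2/(q-1)}g_B$. Then Eqs.~(\ref{8}) and $dF=0$ become
\be
\Delta_BZ={|\nabla A|^2\over Z},\qquad
\dv_B\Big({\nabla A\over Z}\Big)=0,\qquad \dv_B(Z\nabla\psi)=0,
\label{31}
\ee
\be
\widehat{\Ric}={p\over n}\,d\psi^2+{\gamma\over n^2}\,{dZ^2-dA^2\over Z^2}.
\label{32}
\ee
The cone over $Y$ is now flat space, with Cartesian coordinates $\vec y$. By
(\ref{4}), $\hat g$ is asymptotically flat with errors $O(y^{-\beta})$, where
$\beta=b\delta>(q-1)/2$. The functions $hZ-1$, $hA-1$, and $\psi$ are also
$O(y^{-\beta})$.

By (\ref{31}), $Z^2-A^2$ satisfies the same linear equation as $A$. The ratio
$\Xi=(Z^2-A^2)/A$ therefore obeys
\be
\widehat{\dv}\left({A^2\over Z^2}\,\hat\nabla\Xi\right)=0,\qquad
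\Xi=O(y^{q-1-\beta}).
\label{33}
\ee
Its flat Laplacian is $O(y^{q-3-2\beta})$, so $\Xi$ differs from a harmonic
polynomial by a decaying function. For $q\le5$ it grows more slowly than
$y^2$. Hence $\Xi=\vec c\cdot\vec y+\mu+o(1)$ for some constants $\vec c$ and
$\mu$.

A nonzero $\vec c$ would exert a net force on the branes. Indeed,
$d(Z-A)={1\over2}\vec c\cdot d\vec y+o(1)$ and $d(Z+A)/Z^2\approx-2\,dh$.
By (\ref{32}), on a large sphere the Einstein tensor of $\hat g$ has
\be
\hat G(\vec c,\nu)=-{\gamma\over2n^2}\,|\vec c\,|^2\,\partial_yh+o(y^{-q}).
\label{34}
\ee
The flux of this tends to a nonzero multiple of $|\vec c\,|^2$. On the other
hand, the linearized Einstein tensor has zero flux, as one sees by cutting off
the perturbation inside the sphere and using the Bianchi identity. The
nonlinear terms contribute $O(y^{q-2-2\beta})$, which tends to zero. Thus
$\vec c=0$.

Now $Z^2-A^2-\mu A$ vanishes on $\partial B$ and is $o(A)$ at infinity.
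Comparing it with small multiples of $\pm A$, the maximum principle gives
\be
Z^2=A^2+\mu A.
\label{35}
\ee
The behavior at $\partial B$ shows that $\mu>0$. With $\varphi=A/Z$ one finds
\be
Z={\mu\varphi\over1-\varphi^2},\qquad
Z\,d\ln\varphi={\mu\,dA\over2Z},\qquad
{dZ^2-dA^2\over Z^2}=(d\ln\varphi)^2.
\label{36}
\ee
The function $\psi-\ln\varphi=\ln[(\mu+A)/V^n]$ is smooth on $M$ and tends to
zero at infinity. By (\ref{31}) and (\ref{36}) it is annihilated by
$\dv(V\nabla\,\cdot\,)$, so it vanishes. Therefore
\be
\phi=V\varphi,\qquad V^n={\mu\over1-\varphi^2},\qquad
\widehat{\Ric}={q\over q-1}\,d\psi^2,\qquad \hat\Delta\psi=0.
\label{37}
\ee

The last two equations say that $-\varphi^2dt^2+V^{2/b}g_B$ is a static vacuum
solution with no cosmological constant. It is asymptotically flat, and its
boundary $\partial B$ is a compact nondegenerate horizon. Any such solution is
the Schwarzschild-Tangherlini black hole, with no need to assume that the
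horizon is connected \cite{BM,Hw,GIS}. (That theorem uses the positive mass
theorem, here in five or six spatial dimensions.) By (\ref{37}) the area
radius is $bV^{1/b}$, and so
\be
g_B={dV^2\over V^2\varphi^2}+b^2g_Y,\qquad \varphi^2=1-{\mu\over V^n}.
\label{38}
\ee
Regularity at the axis gives $\mu=(4\pi/nL_k)^n$. This is (\ref{2}) with $r=V$,
which completes the proof.

The state (\ref{6}) is locally Lorentz invariant in all the boundary
directions except the $k$th. Together with (\ref{7}) and the vanishing of the
trace, this fixes the stress tensor of the gauge theory:
\be
T_{00}=-{C\over L_k^n},\qquad T_{ii}={C\over L_k^n}\quad(i\ne k),\qquad
T_{kk}=-{p\,C\over L_k^n}.
\label{39}
\ee
For ${\cal N}=4$ Yang-Mills theory $C=\pi^2N^2/8$, and this is Page's result.
Because the interchange of circles works also when $L_1=L_2$, even at the
transition there is no ground state in which both circles shrink. The tension
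passes discontinuously from one circle to the other.

I emphasize that I have not proved that a ground state exists, so this is not
a proof of the ten-dimensional Horowitz-Myers inequality. What is shown is
that, for time-symmetric data, the inequality can fail only if no smooth
static solution attains the infimum of the energy. The vacuum would then have
no dual of that kind. Skew tori and nonzero temperatures are not treated here.

In summary, a smooth static supergravity vacuum with these boundary conditions
cannot break translation invariance, and its energy density depends only on
the shortest period, for any Einstein internal space. For the D3-brane and
M5-brane theories it also cannot break the R-symmetry or carry any
Kaluza-Klein condensate. Page's vacuum phase transition thus follows from the
existence of a classical dual, with no separate positive-energy conjecture.

\end{document}
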